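\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thdef}{Theorem-Definition}[section]
\newtheorem{theo}[thdef]{Theorem}
\newtheorem{prop}[thdef]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thdef]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\1{\mathbf 1}
\def\rma{{\mathbb R}_{\max}}

\title{A short proof of the law of large numbers\\
for products of random max-plus matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the max-plus recursion $x(n+1)=A(n)x(n)$ driven by a stationary
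ergodic sequence of matrices. G.~Merlet gave a general criterion for the
almost sure convergence of $\frac1n x(n)$, identified the limit, and deduced
a necessary and sufficient condition in the i.i.d.\ case.

We derive these results, with no extra hypothesis, from one formula: the
$i$th coordinate of the right product grows at a rate equal to the supremum
of the mean weights of the infinite paths starting at $i$. The formula
follows from Birkhoff's theorem by a short cutting argument. It replaces the
decomposition theorem of Baccelli and Liu and the convergence theorem of
Bousch and Mairesse. Together with L\'evy's zero-one law, it also replaces
Hong's theorem and the Markov chain analysis used in the i.i.d.\ case.
\end{abstract}

\section{Introduction}
\subsection{Model}
Matrices with entries in $\rma=\R\cup\{-\infty\}$ are multiplied by the rule
$(AB)_{ij}=\max_k(A_{ik}+B_{kj})$, and act on vectors in the same way. Given
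a stationary ergodic sequence $(A(n))$ of random $d\times d$ matrices, we
study the left and right products
\[
x(n)=A(n-1)\cdots A(0)0,\qquad y(n)=A(-1)\cdots A(-n)0,
\]
where $0$ is the vector whose coordinates are all zero. Starting from another
vector $x_0\in\R^d$ would move each finite coordinate by at most
$\|x_0\|_\infty$. A matrix is \emph{regular} if each of its rows contains a
finite entry. Products of regular matrices map $\R^d$ to itself. For the use
of these recursions in queueing, production and transport models,
see~\cite{BCOQ}.

We write $A(n)=A\circ\theta^n$ for $n\in\Z$, where $\theta$ is an invertible
ergodic transformation of $(\Omega,\P)$, and we set $T=\theta^{-1}$. This
loses nothing: a one-sided stationary sequence has a two-sided extension, and
extending it preserves the ergodicity of any power of the shift. Since
$x(n)=y(n)\circ\theta^n$, the vectors $x(n)$ and $y(n)$ have the same law.
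\emph{Throughout the paper, $\max_{i,j}A_{ij}^+$ is assumed integrable.}
This is the usual condition under which the Lyapunov exponents are defined.

\subsection{Law of large numbers}
J.E.~Cohen~\cite{Cohen} obtained the growth rate of the largest coordinate of
$x(n)$ from Kingman's theorem, and J.-M.~Vincent~\cite{Vincent} treated the
smallest coordinate as well. F.~Baccelli and Z.~Liu~\cite{Baccelli,BL} showed
that the first of these rates is the largest of the rates of the irreducible
diagonal blocks. T.~Bousch and J.~Mairesse~\cite{BM} proved, for a class of
maps containing the max-plus matrices, that $\frac1n y(n)$ converges almost
surely. Its limit may be random, and $\frac1n x(n)$ may diverge.
D.~Hong~\cite{Hong} studied i.i.d.\ matrices with a strongly connected graph.

G.~Merlet~\cite{M06} found a necessary condition for the convergence of
$\frac1n x(n)$ and a general sufficient criterion, and applied them to three
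classes of sequences. The journal version~\cite{M08} concentrates on the
i.i.d.\ class. His proof of the criterion rests on the theorem of Baccelli
and Liu. The necessary condition also uses the theorem of Bousch and
Mairesse. The i.i.d.\ case uses in addition Hong's theorem, which is extended
in~\cite{M08}, and the recurrence classes of a Markov chain on Boolean
matrices.

We need none of these four ingredients. We prove directly that
$\lim\frac1n y_i(n)$ is the supremum of the mean weights of the infinite
paths starting at $i$ (Theorem~\ref{thpath}). After that:
\begin{enumerate}[-]
\item the upper bound holds because an infinite path eventually stays in one
strongly connected component;
\item the lower bound in the general criterion is obtained by concatenating
paths;
\item the i.i.d.\ case follows from a zero-one law, with no induction and no
separate treatment of irreducible matrices.
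\end{enumerate}
The only outside results we use are the ergodic theorems of Birkhoff and
Kingman, K\"onig's lemma and L\'evy's zero-one law.

The cutting argument behind Theorem~\ref{thpath} is adapted from the proofs
of the ergodic theorems by Y.~Katznelson and B.~Weiss~\cite{KW}, who built on
ideas of T.~Kamae, and by J.M.~Steele~\cite{Steele}. Infinite paths already
appear in remarks of~\cite{M06,M08}, where they interpret the hypotheses and
the theorem of Baccelli and Liu. Here the path formula is proved first, for
each starting node, and the proofs are built on it. We keep three elementary
steps from~\cite{M06}: the induction in Section~\ref{secright}, the use of
Vincent's superadditive sequence in Section~\ref{secleft}, and the invariance
argument in Section~\ref{secfixed}.

Section~\ref{secres} contains the statements. Section~\ref{secproofs} proves
the path formula, the necessary condition, the main theorem and the three
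special cases, in that order.

\section{Presentation of the results}\label{secres}
We use Kingman's theorem~\cite{Kingman} in the following form. Let $S$ be an
ergodic measure-preserving map and let $u_n$ be $\rma$-valued random
variables with $u_{n+m}\le u_n+u_m\circ S^n$ and $u_1^+$ integrable. Then
$u_n/n$ converges almost surely to a constant in $\rma$. It applies to
$\max_i x_i(n)$ with $S=\theta$ and to $\max_i y_i(n)$ with $S=T$. These two
variables have the same law, which gives the following.

\begin{thdef}[Lyapunov exponent, \cite{Cohen}]
There is a constant $\gamma(A)\in\rma$ such that
$\frac1n\max_i x_i(n)$ and $\frac1n\max_i y_i(n)$ both tend to $\gamma(A)$
almost surely.
\end{thdef}

\begin{defi}[Graph and exponents]\
\begin{enumerate}[i)]
\item The graph $\G(A)$ has nodes $1,\dots,d$, and an arc $(i,j)$ whenever
$\P(A_{ij}>-\infty)>0$. We let $F_i$ be the set of nodes reachable from $i$,
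including $i$. A \emph{component} is a class of mutually reachable nodes. It
is \emph{trivial} if it consists of one node with no loop.
\item For a nonempty set $V$ of nodes, $A^V=(A_{ij})_{i,j\in V}$. We write
$x^V(n)$ and $y^V(n)$ for the left and right products built from $A^V$, and
$\gamma(V)$ for $\gamma(A^V)$.
\item For each node $i$, we set
\[
\Gamma_i=\max\{\gamma(c): c\subset F_i\text{ is a component}\},\qquad
H_i=\{j\in F_i:\Gamma_j=\Gamma_i\}.
\]
\item A component $c$ is \emph{dominating} if $H_i=c$ for $i\in c$.
\end{enumerate}
\end{defi}

For $i\in c_m$, the objects $\Gamma_i$ and $A^{H_i}$ are denoted by
$\gamma^{[m]}$ and $A^{\{m\}}$ in~\cite{M06}. Two conditions will recur; the
second implies the first.
\begin{enumerate}
\item[(R)] For every $i$, the matrix $A^{H_i}$ is almost surely regular.
\item[(R$^+$)] For every $i$, the vector $A^{H_i}0$ is integrable.
\end{enumerate}

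\begin{rem}\label{remR}
The function $i\mapsto\Gamma_i$ is nonincreasing along the arcs of $\G(A)$.
Hence a path of $\G(A)$ from $i$ to $H_i$ stays in $H_i$, and (R) says that
almost surely, for every $i$, there is a $j$ with $A_{ij}>-\infty$ and
$\Gamma_j=\Gamma_i$. A component that attains the maximum defining $\Gamma_i$
lies in $H_i$. So $\Gamma_i=\gamma(c)$ when $i$ belongs to a dominating
component $c$.
\end{rem}

\begin{defi}[Paths]
An \emph{$\omega$-path} is a finite or infinite sequence of nodes
$\pi=(i_0,i_1,\dots)$ such that all the weights
$A_{i_ki_{k+1}}(-k-1)$ are finite at $\omega$. We let $w_n(\pi)$ be the sum
of its first $n$ weights. The \emph{mean weight} of an infinite $\omega$-path
is $\liminf_n w_n(\pi)/n$. With the convention $\sup\emptyset=-\infty$, we
set
\[
L_i(\omega)=\sup\Big\{\liminf_n\tfrac1n w_n(\pi):
\pi\text{ is an infinite $\omega$-path starting at }i\Big\}.
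\]
\end{defi}

By the definition of the product, $y_i(n)$ is the largest weight of an
$\omega$-path of length $n$ starting at $i$. Our tool is that this maximum
commutes with the limit. Regularity is not required.

\begin{theo}[Path formula]\label{thpath}
Almost surely, $\frac1n y(n)\to L$.
\end{theo}

The next five statements are Theorems 2.3 to 2.7 of~\cite{M06}.

\begin{theo}[Necessary conditions]\label{thnec}
Suppose that $A$ is almost surely regular.
\begin{enumerate}[i)]
\item If $L$ is deterministic, then $L=\Gamma$ almost surely and
\textup{(R)} holds.
\item If $\frac1n x(n)$ converges almost surely, then its limit and $L$ are
both almost surely equal to $\Gamma$. In particular \textup{(R)} holds.
\end{enumerate}
\end{theo}

\begin{theo}[Main theorem]\label{thmain}
Suppose that the following hypotheses hold.
\begin{enumerate}
\item Condition \textup{(R)} is satisfied.
\item If $c$ is a dominating component and $i\in c$, then
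$\frac1n y^c_i(n)\to\gamma(c)$ almost surely.
\item Let $I$ and $J$ be any disjoint sets of nodes such that $A^{I\cup J}$
is almost surely regular and has the block form
\[
A^{I\cup J}=\begin{pmatrix}B&D\\-\infty&C\end{pmatrix},
\]
where $\G(B)$ is strongly connected and some entry of $D$ is finite with
positive probability. Then almost surely, for each $i\in I$, there is an
$n\ge0$ with
\[
\big(B(-1)\cdots B(-n)D(-n-1)0\big)_i>-\infty.
\]
\end{enumerate}
Then $\frac1n y(n)\to\Gamma$ almost surely. If moreover \textup{(R$^+$)}
holds, then $\frac1n x(n)\to\Gamma$ almost surely.
\end{theo}

\begin{theo}[Independent case]\label{thiid}
Suppose that the $A(n)$ are i.i.d.\ and almost surely regular. Then $L$ is
deterministic if and only if \textup{(R)} holds. If moreover
$\max_{A_{ij}>-\infty}|A_{ij}|$ is integrable, then $\frac1n x(n)$ converges
almost surely if and only if \textup{(R)} holds, and the limit is then
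$\Gamma$.
\end{theo}

\begin{theo}[Fixed structure case]\label{thfixed}
Suppose that $A$ is almost surely regular, that
$\P(A_{ij}=-\infty)\in\{0,1\}$ for all $i,j$, and that
$\theta,\theta^2,\dots,\theta^d$ are ergodic. Then $L=\Gamma$ almost surely.
If the finite entries of $A$ are integrable, then $\frac1n x(n)\to\Gamma$
almost surely.
\end{theo}

\begin{theo}[Precedence case]\label{thprec}
If the diagonal entries of $A$ are almost surely finite, then $L=\Gamma$
almost surely. If they are integrable, then $\frac1n x(n)\to\Gamma$ almost
surely.
\end{theo}

\begin{rem}
As in~\cite{M06}, the additional integrability assumptions of the last three
theorems serve only to ensure (R$^+$). The first assertion of
Theorem~\ref{thiid} appears in~\cite{M08} under the assumption that $A0$ is
integrable, which we do not need.
\end{rem}

\begin{ex}[\cite{Mairesse}, see also \cite{M06}]
Let $\theta$ exchange the two equally likely points of $\Omega=\{0,1\}$, and
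let $A_{11}=A_{22}=-\infty$, $A_{21}=0$ and $A_{12}(\omega)=\omega$. Exactly
one infinite $\omega$-path starts at each node. It crosses the arc $(1,2)$ at
every second step, always with the same weight, which is $1$ for one starting
node and $0$ for the other. Thus $L$ takes the values $(\frac12,0)$ and
$(0,\frac12)$, whereas $\Gamma=(\frac12,\frac12)$. Hypotheses 1 and 3 of
Theorem~\ref{thmain} hold here, so Hypothesis 2 cannot be dropped.
\end{ex}

\section{Proofs}\label{secproofs}
We use two facts without further comment. First, deleting the first $k$ arcs
of an $\omega$-path leaves a $T^k\omega$-path, with the same mean weight if
the path is infinite. Second, an almost sure property holds almost surely at
all the points $T^k\omega$ simultaneously. In particular, for almost every
$\omega$, every $\omega$-path is a path of $\G(A)$.

\subsection{Infinite paths}
\subsubsection{The path formula}
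We prove Theorem~\ref{thpath}. Since $y_i(n)\ge w_n(\pi)$ for every infinite
$\omega$-path $\pi$ starting at $i$, we have $\liminf\frac1n y_i(n)\ge L_i$.
It remains to show, for each rational $\lambda$, that almost surely
$L_i<\lambda$ implies $\limsup\frac1n y_i(n)\le\lambda$. Subtracting
$\lambda$ from every entry of $A$, we may take $\lambda=0$.

Call a node $i$ \emph{slow} at $\omega$ if $\inf_n w_n(\pi)=-\infty$ for
every infinite $\omega$-path $\pi$ starting at $i$. If $L_i(\omega)<0$, then
$i$ is slow. Slowness is inherited: if $(i_0,\dots,i_k)$ is an $\omega$-path
and $i_0$ is slow at $\omega$, then $i_k$ is slow at $T^k\omega$.

By K\"onig's lemma (an infinite, finitely branching rooted tree has an
infinite branch), $i$ is slow if and only if, for every $K\in\N$, there is an
$n$ such that all $\omega$-paths of length $n$ starting at $i$ satisfy
$\min_{k\le n}w_k<-K$. So slowness is a measurable property. Taking $K=0$, we
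can define a finite random variable $N$ as follows: $N(\omega)$ is the least
positive integer such that every $\omega$-path of that length starting at a
slow node has an initial segment of negative weight.

Put $f=\max_{i,j}A_{ij}(-1)^+$ and fix an integer $M\ge1$. Take an
$\omega$-path of length $n\ge M$ starting at a slow node $i$, and cut it into
pieces from left to right. Suppose that $k<n$ arcs have been removed so far.
The current node is slow at $T^k\omega$.
\begin{enumerate}[-]
\item If $k\le n-M$ and $N(T^k\omega)\le M$, remove an initial segment of
negative weight.
\item Otherwise, remove one arc. Its weight is at most $f(T^k\omega)$.
\end{enumerate}
Adding the weights of the pieces, and using $f\ge0$, we obtain a bound that
does not depend on the path:
\[
y_i(n)\le\sum_{0\le k<n}\big(f\1_{\{N>M\}}\big)(T^k\omega)
+\sum_{n-M<k<n}f(T^k\omega).
\]
By Birkhoff's theorem, the first sum is $n\,\E[f\1_{\{N>M\}}]+o(n)$ and the
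second is $o(n)$, almost surely. Finally $\E[f\1_{\{N>M\}}]\to0$ as
$M\to\infty$, by dominated convergence. Hence almost surely
$\limsup\frac1n y_i(n)\le0$ for every slow node $i$. \qed

\subsubsection{Three properties of the limit}
Almost surely, for every node $i$ and every component $c$,
\begin{align}
L_i&=\max\{L_j\circ T: A_{ij}(-1)>-\infty\},\label{eqrec}\\
L_i&\le\Gamma_i,\label{equp}\\
\max_{j\in c}L_j&\ge\gamma(c).\label{eqlow}
\end{align}
Equation~(\ref{eqrec}) follows by splitting off the first arc of a path. By
iteration, $L_i\ge L_j\circ T^k$ whenever an $\omega$-path of length $k$
leads from $i$ to $j$.

For~(\ref{equp}), note that an infinite $\omega$-path starting at $i$ never
returns to a component it has left. So from some time $k$ on, it stays in one
component $c\subset F_i$. Its mean weight is then at most
$\lim\frac1n\max_j y^c_j(n)(T^k\omega)=\gamma(c)\le\Gamma_i$.

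Inequality~(\ref{eqlow}) follows from Theorem~\ref{thpath}, because
$y_j(n)\ge y_j^c(n)$ for $j\in c$.

\subsection{Necessary conditions}
We prove Theorem~\ref{thnec}.

i) If $L$ is deterministic, then~(\ref{eqrec}) gives $L_i\ge L_j$ for every
arc $(i,j)$ of $\G(A)$, hence for every $j\in F_i$. So $L_i\ge\Gamma_i$
by~(\ref{eqlow}), and $L=\Gamma$ by~(\ref{equp}). Now~(\ref{eqrec}) reads
$\Gamma_i=\max\{\Gamma_j:A_{ij}(-1)>-\infty\}$. As $A$ is regular, this set
is nonempty and the maximum is attained. This is (R), by Remark~\ref{remR}.

ii) The vectors $x(n+1)$ and $x(n)\circ\theta$ are the images of $A(0)0$ and
of $0$ under $A(n)\cdots A(1)$. They therefore differ by at most
$\|A(0)0\|_\infty<\infty$. So the limit of $\frac1n x(n)$ is
$\theta$-invariant, hence constant. Since $y(n)$ has the law of $x(n)$, the
vector $L$ equals this constant, and i) applies. \qed

\subsection{Main theorem}
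\subsubsection{Right products}\label{secright}
Assume the three hypotheses of Theorem~\ref{thmain}. By
Theorem~\ref{thpath} and~(\ref{equp}), we must show that $L_i\ge\Gamma_i$
almost surely. We use induction on the size of $F_i$. Let $c$ be the
component of $i$ and let $J=H_i\setminus c$.

If $J$ is empty, then $c$ is dominating, and Hypothesis 2 gives
$L_i\ge\lim\frac1n y_i^c(n)=\gamma(c)=\Gamma_i$.

If $J$ is nonempty, then almost surely some $\omega$-path leads from $i$ to
$J$. When $c$ is trivial, this is Hypothesis 1. Otherwise it is Hypothesis 3
with $I=c$, which applies because $A^{H_i}$ is regular, no arc goes from $J$
to $c$, and some arc goes from $c$ to $J$ (Remark~\ref{remR}). Let $k$ be the
length of this path and $j\in J$ its endpoint. Every node of $J$ is covered
by the induction hypothesis, since it cannot reach $i$. Therefore
\[
L_i\ge L_j\circ T^k\ge\Gamma_j=\Gamma_i .
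\]

\subsubsection{Left products}\label{secleft}
The following proposition completes the proof of Theorem~\ref{thmain}.

\begin{prop}\label{propleft}
If $L=\Gamma$ almost surely and \textup{(R$^+$)} holds, then
$\frac1n x(n)\to\Gamma$ almost surely.
\end{prop}

\begin{proof}
Fix $i$ and write $F=F_i$, $H=H_i$. No arc leaves $F$, so $x^F(n)$ and
$y^F(n)$ are the restrictions of $x(n)$ and $y(n)$ to $F$. Hence
\[
\limsup_n\tfrac1n x_i(n)\le\gamma(F)=\max_{j\in F}L_j=\Gamma_i .
\]

Let $j\in H$. An infinite $\omega$-path that starts at $j$ and leaves $H$
visits $F\setminus H$. By~(\ref{equp}), its mean weight is at most
$\max_{l\in F\setminus H}\Gamma_l$, which is smaller than $\Gamma_i=L_j$.
Such paths can therefore be omitted from the supremum defining $L_j$, and
Theorem~\ref{thpath} applied to $A^H$ gives $\frac1n y^H_j(n)\to\Gamma_i$.

Now let $b_n=\min_{j\in H}x^H_j(n)$. Max-plus matrices preserve the order and
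commute with the addition of constants, so
$b_{n+m}\ge b_n+b_m\circ\theta^n$. Moreover $b_1$ is integrable by (R$^+$).
By Kingman's theorem applied to $-b_n$, the sequence $b_n/n$ converges almost
surely to a constant. That constant is $\Gamma_i$, because $b_n$ has the law
of $\min_{j\in H}y_j^H(n)$. We conclude with
$x_i(n)\ge x_i^H(n)\ge b_n$.
\end{proof}

\subsection{Independent case}
We prove Theorem~\ref{thiid}. Condition (R) is necessary in both assertions,
by Theorem~\ref{thnec}. Conversely, assume (R). Set
\[
E_i=\{L_i\ge\Gamma_i\},\qquad p=\min_i\P(E_i),\qquad
\F_n=\sigma\big(A(-1),\dots,A(-n)\big).
\]
By Theorem~\ref{thpath}, $L$ is almost surely a measurable function of
$A(-1),A(-2),\dots$, so $L\circ T^n$ is independent of $\F_n$.

We first check that $p>0$. Given $i$, choose a component $c\subset F_i$ with
$\gamma(c)=\Gamma_i$. By~(\ref{eqlow}), some $j\in c$ satisfies
$\P(L_j\ge\Gamma_i)>0$. Fix a path of $\G(A)$ from $i$ to $j$, of length $k$.
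By independence, with positive probability it is an $\omega$-path and
$L_j\circ T^k\ge\Gamma_i$. In that case $E_i$ occurs.

Next, start from $X_0=i$ and let $X_n$ be the smallest node $j$ with
$A_{X_{n-1}j}(-n)>-\infty$ and $\Gamma_j=\Gamma_i$. It exists almost surely
by (R), and it is $\F_n$-measurable. Since $L_i\ge L_{X_n}\circ T^n$,
\[
\P(E_i\mid\F_n)\ge
\P\big(L_{X_n}\circ T^n\ge\Gamma_{X_n}\mid\F_n\big)\ge p .
\]
L\'evy's zero-one law states that $\P(E\mid\F_n)\to\1_E$ almost surely for
every $E\in\sigma(\bigcup_n\F_n)$. So $\1_{E_i}\ge p>0$ almost surely, that
is, $\P(E_i)=1$. With~(\ref{equp}), this gives $L=\Gamma$.

Under (R), each coordinate of $A^{H_i}0$ is a finite entry of $A$. If
$\max_{A_{ij}>-\infty}|A_{ij}|$ is integrable, then (R$^+$) holds and
Proposition~\ref{propleft} applies. \qed

\subsection{Fixed structure case}\label{secfixed}
We prove Theorem~\ref{thfixed}. Here, almost surely, every path of $\G(A)$ is
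an $\omega$-path. By~(\ref{equp}), it is enough to show $L_i\ge\Gamma_i$ when
$\Gamma_i>-\infty$. Choose a component $c\subset F_i$ with
$\gamma(c)=\Gamma_i$. It is not trivial, so each $j\in c$ lies on a circuit
of some length $k\le d$, and $L_j\ge L_j\circ T^k$. The two sides have the
same law, so they are almost surely equal, and $L_j$ is constant because
$\theta^k$ is ergodic. By~(\ref{eqlow}), one of these constants $L_j$ is at
least $\Gamma_i$. A path from $i$ to that node $j$ gives $L_i\ge\Gamma_i$.

Thus $L=\Gamma$, and (R) holds by Theorem~\ref{thnec}. If the finite entries
are integrable, then (R$^+$) follows and Proposition~\ref{propleft}
applies. \qed

\subsection{Precedence case}
We prove Theorem~\ref{thprec}. Since $A_{ii}$ is finite,~(\ref{eqrec}) gives
$L_i\ge L_i\circ T$. As above, $L_i$ is constant, so $L=\Gamma$ by
Theorem~\ref{thnec}. For $j\in H_i$ we have
$A_{jj}\le(A^{H_i}0)_j\le\max_{k,l}A_{kl}^+$. If the diagonal entries are
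integrable, then (R$^+$) holds and Proposition~\ref{propleft} applies. \qed

\end{document}
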